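\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheoremstyle{num}{7pt}{7pt}{\itshape}{}{}{.}{ }
 {\thmnumber{({\bfseries #2}) }\thmname{\textsc{#1}}}
\theoremstyle{num}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\para}{\par\medskip\refstepcounter{thm}\noindent({\bfseries\thethm}) }

\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\ch}{\mathsf t}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lev}{lev}

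\title{Planar tonal partition algebras and free products:\\
non-semisimple representation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a free product of non-semisimple pivotal categories we classify the
indecomposable objects. When the factors are serial we determine the
multiplicities of these objects in every alternating tensor product.
(The Temperley--Lieb categories over any field are serial, as are the complex
Brauer, walled Brauer, partition and tonal partition categories.)
The answer is universal: each multiplicity is the rank of a Gram matrix of a
coloured Temperley--Lieb category with loop value zero. We compute these ranks by
a recursion whose only input is the $SL_2$ tilting character formula at loop value zero.
This gives the decomposition matrices, over any field, of the Fuss--Catalan
algebras for all parameters, and of the planar tonal partition algebras for
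$\delta\neq0$. For singular $\delta$ and tone $l\ge2$ the latter have unbounded
decomposition numbers, and their blocks merge in the large $n$ limit.
\end{abstract}

\section{Introduction}

Fix a field $k$ and $\delta\in k$. In the partition category $\PP$ \cite{Martin94}
a hom-space has a basis of set partitions of a row of upper and a row of lower
vertices. Composition is by stacking, with a factor $\delta$ for each closed
component. Call a partition \emph{$l$-tone} if in each part the numbers of upper
and lower vertices agree modulo $l$. The $l$-tone partitions span a subcategory
$\PP^l$, and the non-crossing ones span a smaller subcategory $\TT^l$.

Ahmed, Martin and Mazorchuk \cite{AMM} propose these categories as test cases for
a pattern seen in the Temperley--Lieb, Brauer and partition algebras. There the
blocks obey a linkage principle, and the complex decomposition numbers come from
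Kazhdan--Lusztig theory \cite{Martin96,Martin15,CD}. They construct a modular
system for $\PP^l$ (see also \cite{ABKMP}). Here we determine the decomposition
matrices for the other family, $\TT^l$. We do this by solving a more general problem.

\medskip

Given monoidal categories $\A_c$, one for each `colour' $c$, their
\emph{free product} has as morphisms the diagrams in which different colours do
not cross. The Fuss--Catalan algebras of Bisch and Jones \cite{BJ} are
endomorphism algebras in a free product of Temperley--Lieb categories.
The algebras $\TT^l_n=\TT^l(n,n)$ are endomorphism algebras in the free product of
a Temperley--Lieb category with the category of $\Z/l$-graded vector spaces.

For semisimple factors the structure of a free product is well known. The simple
objects are the alternating products of non-trivial simple objects
\cite{Wang,Yamagami,GJR}; for generic $\TT^l$ see \cite{BV}.
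In the non-semisimple case, Hussein \cite{Hussein} proved that the Fuss--Catalan
algebras are cellular, and quasi-hereditary for non-zero parameters. Flake and
Maassen \cite{FM} indexed the indecomposable objects for categories of partitions.
Closest to the present work, Elias and Libedinsky \cite{EL} indexed the
indecomposable objects of multicoloured Temperley--Lieb categories, and determined
when they retain their generic size. We compute the indecomposable objects at the
remaining parameters too, and for a much wider class of factors.

The difficulty is that an alternating product of indecomposable objects can
decompose. Take two Temperley--Lieb factors at a root of unity. Let $S,S'$ be
their Steinberg objects and $P,P'$ the projective covers of their units. Then
$S\otimes S'$ splits off twice from $S\otimes P'\otimes P\otimes S'$.

We show that one mechanism accounts for all such splittings. In the categories
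that we call serial, each indecomposable $x\not\cong\one$ has a \emph{level} $r$
(in our examples, its depth in the chain of tensor ideals). In each level $r\ge1$
exactly one indecomposable, $P_r$, receives a non-zero map from $\one$. We encode
these objects as strings of symbols:
\[
\varphi(P_r)=\iota_1\cdots\iota_r\,\bar\iota_r\cdots\bar\iota_1,
\qquad
\varphi(x)=\iota_1\cdots\iota_r\,x\,\bar\iota_r\cdots\bar\iota_1
\quad\text{otherwise}.
\]
An alternating product then decomposes exactly as its code does in a coloured
Temperley--Lieb category in which \emph{every loop has value zero}, whatever the
parameters of the original factors.

\medskip\noindent
{\bf Overview:}
In \S\ref{s:free} we define free products. In \S\ref{s:index} we index their
indecomposable objects, and show that only forests contribute to the multiplicity
forms. In \S\ref{s:serial} we define serial categories and give examples, and in
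\S\ref{s:form} we evaluate their forms. In \S\ref{s:zero} we pass to loop value
zero, and in \S\ref{s:rec} we solve that case. In \S\ref{s:dec} we deduce
decomposition matrices.

\medskip\noindent
Our principal results are these.\\
Theorem~\ref{th:index}: the index theorem, for arbitrary factors.\\
Theorem~\ref{th:main}: the reduction to loop value zero, for serial factors.
In particular an alternating product is indecomposable if and only if its code has
no substring $z\bar zz$.\\
Theorem~\ref{th:rec}: the recursion at loop value zero.\\
Theorems~\ref{th:dec} and \ref{th:tonal}: decomposition matrices for free products
of diagram categories, and for $\TT^l_n$.\\
Theorem~\ref{th:blocks}: the limiting blocks of $\TT^l_n$.

\medskip

Remark: For $\TT^l$ the geometrical pattern thus survives in an iterated form.
Alcove geometry of type $\hat A_1$ governs each step of the recursion, but there is
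no non-trivial limiting linkage principle. We do not treat $\TT^l$ at $\delta=0$,
and for factors that are not serial we obtain only the results of \S\ref{s:index}.

\section{Free products of pivotal categories}\label{s:free}

\para
By a \emph{factor} we mean a $k$-linear, additive, idempotent complete, strict
pivotal category with finite-dimensional hom-spaces, in which $\End(\one)=k$ and
the endomorphism algebra of each indecomposable has residue field $k$. Diagram
categories are understood to be completed under sums and summands.

Choose one object in each isomorphism class of indecomposables other than $\one$,
and call these objects \emph{letters}. Let $\bar x$ be the letter dual to $x$. Fix
$\ev_x:\bar x\otimes x\to\one$ and $\coev_x:\one\to x\otimes\bar x$ obeying the
triangle identities. For $h\in\End(x)$ let $\res h\in k$ be the residue of $h$.
For a morphism between different letters put $\res h=0$. Then $\res$ is
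multiplicative, and it vanishes on morphisms that factor through $\one$.

\para
(Cf.\ \cite[Definition 1.1]{IMP}.) Let $\A_c$ be factors, indexed by a set of
colours. The \emph{free product} $\CC$ is the completion, under sums and summands,
of the following category. An object is a finite sequence of objects of the $\A_c$.
A morphism is a linear combination of planar string diagrams in a rectangle, read
upwards, in which each connected component is a diagram of a single $\A_c$.
Diagrams are taken up to isotopy, and any linear relation of $\A_c$ may be applied
inside a disc that meets only the colour $c$.

A \emph{reduced word} is a sequence $X=x_1\cdots x_n$ of letters in which
neighbours have different colours. Put $|X|=n$. By repeatedly multiplying out
neighbours of equal colour, we see that any product of $n$ letters is a direct sum
of reduced words of length at most $n$.

\para\label{pa:simple}
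The components of a diagram determine a non-crossing partition of its boundary
points into monochrome parts. Call the diagram \emph{simple} if it has no closed
component and each component is one coupon, joined directly to the points of its part.

Simple diagrams span each hom-space. Indeed closed components may be evaluated to
scalars, innermost first. A regular neighbourhood of a remaining component, with
its holes filled in, is then a disc meeting no other component, and we evaluate
inside this disc. In particular $\CC$ has finite-dimensional hom-spaces, and so has
the Krull--Schmidt property.

The \emph{identity partition} pairs the $j$-th lower point with the $j$-th upper
point, for every $j$.

\begin{lem}\label{le:single}
The partition of a diagram between reduced words is the identity partition, or
else has a singleton part.
\end{lem}
\begin{proof}
Suppose some part contains two points of the same row, and choose such a pair as
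close together as possible. Since the word is reduced, a point of another colour
lies between them. Its part is trapped between them, and by minimality is a
singleton. So if there is no singleton then every part consists of one lower and
one upper point.
\end{proof}

\section{Index theorem for free products}\label{s:index}

\subsection{The functional $\tau_Y$}

\para
Let $D$ be a diagram and $C$ a union of components of $D$ of one colour $c$.
Erasing the other components leaves a morphism $D_C$ of $\A_c$.

Let $Y=y_1\cdots y_m$ be reduced and $D:Y\to Y$ a diagram. If $D$ has the identity
partition put
\[
\tau_Y(D)=\prod_{C\text{ closed}}D_C\ \prod_{C\text{ not closed}}\res D_C ,
\]
where $C$ runs over the components of $D$. Otherwise put $\tau_Y(D)=0$.

\begin{lem}
This defines a linear map $\tau_Y:\End_\CC(Y)\to k$.
\end{lem}
\begin{proof}
Isotopy invariance is clear, and so is linearity in the label of any one coupon.
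It is therefore enough to show that $\tau_Y(D)=\tau_Y(D^\circ)$, where $D^\circ$ is
obtained by replacing the contents of a monochrome disc by a single coupon bearing
their value. This merges some components $C_1,\dots,C_r$ into one component $C$,
and $D^\circ_C=D_{C_1\cup\dots\cup C_r}$.

Two parts of the identity partition of the same colour are separated by a part of
another colour, so they cannot be merged. Hence if $D^\circ$ does not have the
identity partition then neither does $D$, and both values are zero.

Suppose $D^\circ$ has the identity partition. Each closed $C_i$ contributes its
scalar value to $D^\circ_C$. So we are done unless the two boundary points of $C$
lie in different $C_i$. In that case $\tau_Y(D)=0$. But then $D_C^\circ$ factors
through $\one$, so $\tau_Y(D^\circ)=0$ too.
\end{proof}

\begin{lem}\label{le:short}
Let $X,Y$ be reduced with $|X|\le|Y|$, and let $f:Y\to X$, $f':X\to Y$.
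If $X\ne Y$ then $\tau_Y(f'f)=0$. If $X=Y$ then $\tau_Y(f'f)=\tau_Y(f')\tau_Y(f)$.
\end{lem}
\begin{proof}
We may take $f,f'$ to be simple diagrams. Suppose that $f'f$ has the identity
partition. Each of its $|Y|$ propagating components passes through a letter of $X$,
and hence through exactly one. So $f$ and $f'$ both have the identity partition.
Now use the multiplicativity of $\res$.
\end{proof}

\begin{thm}\label{th:index}
(I) Each reduced word $Y$ has exactly one indecomposable summand $T(Y)$ that is not
a summand of a shorter reduced word. The $T(Y)$ are a complete set of pairwise
non-isomorphic indecomposable objects of $\CC$.\\
(II) The multiplicity $[X:T(Y)]$ of $T(Y)$ as a summand of $X$ is the rank of the form
\begin{equation}\label{eq:form}
\Hom(Y,X)\times\Hom(X,Y)\to k,\qquad (f,f')\mapsto\tau_Y(f'f).
\end{equation}
\end{thm}
\begin{proof}
Let $I\subset\End(Y)$ be the ideal of morphisms factoring through sums of shorter
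reduced words. A simple diagram with a singleton factors through $Y$ with a letter
deleted, so lies in $I$. By Lemma~\ref{le:single}, $\End(Y)/I$ is therefore a
quotient of the local algebra $\bigotimes_j\End(y_j)$. By Lemma~\ref{le:short},
$\tau_Y$ is an algebra homomorphism vanishing on $I$.

Decompose $1_Y$ into primitive orthogonal idempotents. Exactly one of them, $e$
say, lies outside $I$, and $\tau_Y(e)=1$. Let $T(Y)$ be its image. The images of the
others are summands of shorter words. By induction on length every indecomposable
is some $T(Y)$.

On $\End(T(Y))$ the map $\tau_Y$ is the residue map, and
$\tau_Y(f'f)=\tau_Y(ef'fe)$. This gives (II). By (II) and Lemma~\ref{le:short},
$T(Y)$ is a summand of no reduced word $X\neq Y$ with $|X|\le |Y|$. This completes (I).
\end{proof}

\subsection{Forests}

\para
Let $X=x_1\cdots x_n$ and $Y=y_1\cdots y_m$ be reduced. Let $D:Y\to X$ and
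$D':X\to Y$ be simple diagrams, with partitions $\pi,\pi'$. The stack $D'D$ gives a
plane graph $\Gamma(\pi,\pi')$. Its vertices are the parts of $\pi$ and of $\pi'$.
It has one edge for each $x_i$, crossing the middle line of the stack at position $i$.

\begin{prop}\label{pr:forest}
If $\tau_Y(D'D)\ne0$ then $\Gamma(\pi,\pi')$ is a forest with exactly $m$ trees.
The $j$-th tree contains both copies of $y_j$.
\end{prop}
\begin{proof}
The stack has the identity partition, so we need only exclude cycles and closed
components.

A closed component cannot be a tree. For by absorbing one-legged coupons into their
neighbours we could reduce it to a composite $\one\to x_i\to\one$, and this is zero
since $\one$ is not a summand of $x_i$.

So it is enough to exclude cycles. A cycle is a simple closed curve. Let $i<i'$ be
the first two positions at which it crosses the middle line. The interval between
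them is inside the curve. Since $X$ is reduced, this interval contains a letter of
another colour. The component of that letter lies strictly inside the curve. It is
therefore closed, and so contains a cycle in turn. This gives an infinite sequence
of nested cycles, which is impossible.
\end{proof}

\begin{cor}\label{co:one}
Let $X$ be reduced. Suppose that $\Hom(\one,x_i)=\Hom(x_i,\one)=0$ for all positions
$i$ with at most one exception. Then $X$ is indecomposable.
\end{cor}
\begin{proof}
Otherwise $\tau_Y(D'D)\ne0$ for some $D,D'$ with $|Y|<|X|$. By
Lemma~\ref{le:single} both $\pi$ and $\pi'$ have a singleton. By
Proposition~\ref{pr:forest} these singletons are points of $X$, and are different
points. Their coupons are non-zero, a contradiction.
\end{proof}

\section{Serial categories}\label{s:serial}

\para\label{de:serial}
Let $\mathcal L$ be a set of letters of one factor, closed under duals. Suppose that
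$\mathcal L$ contains self-dual letters $P_1,P_2,\dots$, the \emph{leaf letters}.
(The list may be empty, finite or infinite.) Suppose that each $x\in\mathcal L$ has a
\emph{level} $\lev x$, which is $0$ or the index of a leaf letter, with
$\lev\bar x=\lev x$ and $\lev P_r=r$. We call $\mathcal L$ \emph{serial} if the
following hold.
\begin{itemize}
\item[(S1)] $\Hom(\one,P_r)$ is one-dimensional, spanned by $\psi_r$ say, and
$\Hom(\one,x)=0$ for all other $x\in\mathcal L$.
\item[(S2)] For $x\in\mathcal L$, each of $\psi_r\otimes1_x$ and $1_x\otimes\psi_r$
is a split monomorphism if and only if $r\le\lev x$.
\end{itemize}
Taking duals gives the same statements for maps to $\one$ and split epimorphisms.
A factor is \emph{serial} if the set of all its letters is serial. A semisimple
factor is serial, with no leaf letters.

By adjunction, for any $\psi:\one\to P$ we have
\begin{equation}\label{eq:adj}
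\psi\otimes1_x\text{ is a split monomorphism}\iff
\coev_x\text{ factors through }\psi .
\end{equation}

\subsection{Temperley--Lieb categories}

\para\label{pa:TL}
Let $\TL(\beta)$ be the Temperley--Lieb category with generating object $s$ and
loop value $\beta\in k$. Let $T_j$ be the indecomposable summand of $s^j$ that is
not a summand of a lower power, and let $\ch_j\in\Z[s]$ be its class in the split
Grothendieck ring. Define $U_0=1$, $U_1=s$ and $U_{j+1}=sU_j-U_{j-1}$.

If no $U_j(\beta)$ vanishes then $\TL(\beta)$ is semisimple and $\ch_j=U_j$.
Otherwise we call $\beta$ \emph{singular}. Put $p_0=1$, and let $p_1$ be least with
$U_{p_1-1}(\beta)=0$. If $k$ has characteristic $p>0$ put $p_r=p_1p^{r-1}$ for
$r\ge1$; in characteristic zero the list stops at $p_1$. Write
$j+1=\sum_{i\le r}a_ip_i$, with $a_r\ne0$ and $0\le a_i<p_{i+1}/p_i$ (in
characteristic zero $a_1$ is unbounded). The $SL_2$ tilting character formula
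\cite{Donkin}, \cite[\S3]{STWZ} states that
\begin{equation}\label{eq:tilt}
\ch_j=\sum_v U_{v-1},\qquad
v\in\{a_rp_r\pm a_{r-1}p_{r-1}\pm\dots\pm a_0\},
\end{equation}
each value of $v$ being counted once. Moreover $\dim\Hom(T_i,T_j)$ is the number of
terms common to $\ch_i$ and $\ch_j$. We write $\ch^0_j$ for $\ch_j$ in case
$\beta=0$, where $p_1=2$.

\begin{prop}\label{pr:TL}
$\TL(\beta)$ is serial. For singular $\beta$ we have $P_r=T_{2p_r-2}$ and
$\lev T_j=\max\{r:p_r\le j+1\}$.
\end{prop}
\begin{proof}
Let $\beta$ be singular. By \eqref{eq:tilt}, $U_0$ occurs in $\ch_j$ exactly when
$j+1=2p_r-1$ for some $r\ge0$. This gives (S1). Put $P_0=\one$ and $\psi_0=1$.

Let $S_r=T_{p_r-1}$. Then $\End(S_r)=k$, so $\Hom(\one,S_r\otimes S_r)$ is
one-dimensional. Comparing degrees in $s$ shows that $P_r$ is a summand of
$S_r\otimes S_r$. Hence $\coev_{S_r}$ and $\psi_r$ factor through each other, and
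$\psi_r\otimes1_{S_r}$ is split. If $j+1\ge p_r$ then $T_j$ is a summand of
$S_r\otimes s^{j+1-p_r}$, so $\psi_r\otimes1_{T_j}$ is split as well.

Taking $T_j=S_{r'}$ shows that $\psi_{r'}$ factors through $\psi_r$ for $r'>r$.
It follows that $\psi_r$ does not factor through $\psi_{r'}$, for otherwise a
nilpotent endomorphism of $P_r$ would fix $\psi_r$.

Now let $j+1<p_r$. The summands $T_i$ of $T_j\otimes T_j$ have $i<2p_r-2$. So some
component of $\coev_{T_j}$ is a non-zero multiple of $\psi_{r''}$ with $r''<r$, and
$\coev_{T_j}$ does not factor through $\psi_r$. By \eqref{eq:adj} and left--right
reflection we have (S2).
\end{proof}

\subsection{Brauer, partition and tonal categories}

\begin{lem}\label{le:chain}
Let $\A$ be a braided factor in which $\dim\Hom(\one,x)=\dim\Hom(x,\one)$ for all
letters $x$. Suppose that the non-zero tensor ideals form a finite or infinite chain
$\A=J_0\supsetneq J_1\supsetneq\cdots$, each generated by identity morphisms.
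Then $\A$ is serial, with $\lev x=\max\{r:1_x\in J_r\}$.
\end{lem}
\begin{proof}
If the chain is finite, append the zero ideal. In either case its intersection is
zero. By \cite[Theorem 3.1.1]{Coulembier} the map $J\mapsto J(\one,-)$ is an order
isomorphism from tensor ideals to subfunctors of $\Hom(\one,-)$. So each
$J_r(\one,-)/J_{r+1}(\one,-)$ is a simple functor. It is non-zero on just one
indecomposable $P_r$, where it is one-dimensional. Here $P_0=\one$. Choose
$\psi_r\in J_r(\one,P_r)$ outside $J_{r+1}$. Then $\psi_r$ generates $J_r(\one,-)$.
Since $1_x\in J_r$ if and only if $\coev_x\in J_r$, we obtain (S2) from
\eqref{eq:adj} and the braiding.

By hypothesis $\psi_r=hf$, where $f:\one\to Z$ and $1_Z\in J_r$. Then $f=h'\psi_r$
for some $h'$. So $hh'$ fixes $\psi_r$ and is invertible, and $P_r$ is a summand of
$Z$. As $\psi_r\notin J_{r+1}$ we get $\lev P_r=r$. Thus the $P_r$ are distinct,
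which gives (S1).

Finally $\bar x$ is a summand of $\bar x\otimes x\otimes\bar x$, so
$\lev\bar x=\lev x$. By hypothesis $\Hom(\one,\bar P_r)\neq0$, so $\bar P_r=P_r$.
\end{proof}

\begin{prop}\label{pr:examples}
Over $\C$, for every $\delta$, the Brauer, walled Brauer and partition categories
are serial. So are the categories $\PP^l$.
\end{prop}
\begin{proof}
For the first three, the hypothesis of Lemma~\ref{le:chain} on tensor ideals is
proved in \cite[\S3, \S7]{Coulembier}; see also \cite{CO}. The flip of diagrams
fixes each indecomposable, by cellularity, which gives the hypothesis on dimensions.
For $\PP$ the chain has at most two terms, so there is at most one leaf letter.

Let $V$ be the generating object of $\PP^l$, and $V_i$ the image of the one-part
idempotent on $V^i$. For $l\ge2$ the object $V_{l-1}$ is dual to $V$, so $\PP^l$ is
rigid symmetric. The powers of $V_l$ span a full subcategory isomorphic to $\PP$.

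For a set partition $\sigma$ of $\{1,\dots,n\}$ let $A_\sigma\in\End(V^n)$ have
parts $B\cup B'$, $B\in\sigma$. M\"obius inversion gives orthogonal idempotents
$E_\rho$ with $A_\sigma=\sum_{\rho\ge\sigma}E_\rho$, summed over the coarsenings of
$\sigma$. A basis element $\sigma\in\Hom(\one,V^n)$ is fixed by $A_\sigma$. So
$\Hom(\one,E_\rho V^n)=0$ unless all parts of $\rho$ have size divisible by $l$,
and then $E_\rho V^n$ is a summand of a power of $V_l$. Thus (S1) holds, with the
leaf letters of $\PP$.

Suppose there is a leaf letter $P_1$. Every map $\one\to x\otimes\bar x$ factors
through $\coev_x$. With (S1) this shows that $\coev_x$ factors through $\psi_1$
exactly when $\one$ is not a summand of $x\otimes\bar x$. Give such $x$ level $1$,
and the other letters level $0$. This extends the level function of $\PP$, and
(S2) holds by \eqref{eq:adj}.
\end{proof}

\section{The multiplicity form for serial letters}\label{s:form}

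Here we fix a serial set of letters in each colour, and reduced words $X,Y$ in these
letters. We show that the rank of \eqref{eq:form} is that of a matrix of zeros and ones.

\begin{lem}\label{le:norm}
Let $P=P_r$, $\psi=\psi_r$, and define $\epsilon=\epsilon_r=\ev_P(\psi\otimes1)$. Then
\[
\ev_P(1\otimes\psi)=\epsilon,\qquad
(\epsilon\otimes1)\coev_P=\psi=(1\otimes\epsilon)\coev_P .
\]
Also $h\psi=(\res h)\psi$ and $\epsilon h=(\res h)\epsilon$ for $h\in\End(P)$.
\end{lem}
\begin{proof}
The last statement holds because $\End(P)$ is local and the hom-spaces concerned are
one-dimensional. For the same reason $\ev_P(1\otimes\psi)=\kappa\epsilon$, and
$\kappa\ne0$ by non-degeneracy. Every $b:P\otimes P\to\one$ has the form
$\ev_P(h\otimes1)$, so
\[
b(1\otimes\psi)=\kappa\,b(\psi\otimes1).
\]
Let $t:P^{\otimes3}\to\one$. Applying this identity to the first two legs, and then
to the last two, gives
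$t(1\otimes\psi\otimes\psi)=\kappa^2\,t(\psi\otimes\psi\otimes1)$. Applying it to
the outer legs gives the same equation with $\kappa$ in place of $\kappa^2$.
By (S2) the map $\psi\otimes\psi\otimes1$ is split, so we may choose $t$ with
$t(\psi\otimes\psi\otimes1)=\epsilon$. Thus $\kappa=1$. The formulae for $\coev_P$
follow by the triangle identities.
\end{proof}

\para
Let $B$ be a part of the partition of a diagram $Y\to X$ or $X\to Y$, containing at
most one point of $Y$. A \emph{leaf point} is a point of $X$ bearing a leaf letter.
A \emph{marking} of $B$ is a subset $E$, consisting of two points or of one leaf
point, such that all points of $B\setminus E$ are leaf points.

Let $v$ be a coupon for $B$. Close each leg outside $E$ with the appropriate
$\psi_r$ or $\epsilon_r$. If $|E|=1$ the result is $\lambda\psi_r$ or
$\lambda\epsilon_r$ for some $r$, and we put $\langle v\rangle_E=\lambda$. If
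$|E|=2$ the result is uniquely of the form
\[
h,\qquad (h\otimes1)\coev,\qquad\text{or}\qquad \ev(h\otimes1),
\]
with $h$ a morphism between letters, and we put $\langle v\rangle_E=\res h$.

Call $E$ \emph{good} if both of the following hold.
\begin{itemize}
\item[(G1)] If $|E|=2$, the marked letters are equal (when one is in $Y$) or dual
(when both are in $X$).
\item[(G2)] No letter of $B$ has higher level than the marked letters.
\end{itemize}

\begin{lem}\label{le:local}
(I) The functional $\langle-\rangle_E$ is non-zero if and only if $E$ is good.\\
(II) All good markings of $B$ give the same functional.
\end{lem}
\begin{proof}
We treat parts of diagrams $X\to Y$. For the others reverse all arrows.

(I) Suppose $\langle v\rangle_E\ne0$. Then (G1) holds by the definition of $\res$.
Take an unmarked leg, with letter $P_q$, and close all the other unmarked legs.

If $|E|=2$, bend one marked leg if necessary. We obtain, up to an isomorphism, a
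retraction of $\psi_q\otimes1_x$ or of $1_x\otimes\psi_q$, with $x$ a marked letter.
So $q\le\lev x$.

If $|E|=1$, with letter $P_r$, we are left with $\ev(h\otimes1)$ or
$\ev(1\otimes h)$, where $h:P_q\to P_r$ and $h\psi_q\ne0$. So $\psi_r$ factors
through $\psi_q$. Since $\psi_r\otimes1_{P_r}$ is split, so is
$\psi_q\otimes1_{P_r}$, and $q\le r$.

Conversely let $E$ be good. Using the retractions given by (S2), absorb the unmarked
legs one at a time into an adjacent marked leg. Finish with $1$, $\ev$ or
$\epsilon_r$. The resulting coupon has value $1$.

(II) If $B$ bears a non-leaf letter, a good marking must consist of exactly the
points bearing such letters. Otherwise let $P=P_r$ be the letter of highest level in
$B$. Good markings use only points labelled $P$.

If $B$ has no point of $Y$, Lemma~\ref{le:norm} gives
$\langle v\rangle_{\{i\}}=\langle v\rangle_{\{i,i'\}}=\langle v\rangle_{\{i'\}}$ for
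any two such points. If $B$ has a point of $Y$, take two good markings and close all
legs belonging to neither. This leaves $\mu:P\otimes P\to P$. Now
$\mu(\psi\otimes1)$ and $\mu(1\otimes\psi)$ have the same composite with $\psi$, and
hence the same residue.
\end{proof}

\para
Suppose $\Gamma(\pi,\pi')$ is a forest as in Proposition~\ref{pr:forest}. The
\emph{trunk} of the $j$-th tree is the path from the lower to the upper copy of
$y_j$. For a part $B$ on a trunk, let $E(B)$ be the two points at which the trunk
enters and leaves $B$. For any other part, let $E(B)$ consist of the point through
which one leaves $B$ towards the trunk.

Put $F(\pi,\pi')=1$ if $\Gamma(\pi,\pi')$ is such a forest and every $E(B)$ is a good
marking. Put $F(\pi,\pi')=0$ otherwise. Note that the matrix $F$ depends only on the
colours, duals and levels of the letters, and on which of them are leaf letters.

\begin{prop}\label{pr:F}
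$[X:T(Y)]$ is the rank of $F$ over $k$.
\end{prop}
\begin{proof}
Write $\langle-\rangle_B$ for the functional of Lemma~\ref{le:local}(II), or for
zero if $B$ has no good marking. We claim that, for simple diagrams $D,D'$ with
coupons $v_B$,
\begin{equation}\label{eq:F}
\tau_Y(D'D)=F(\pi,\pi')\prod_{B\in\pi}\langle v_B\rangle_B
\prod_{B\in\pi'}\langle v_B\rangle_B .
\end{equation}
By Proposition~\ref{pr:forest} we may assume that $\Gamma(\pi,\pi')$ is a forest as
above. Evaluate each tree by absorbing one-legged coupons into their neighbours,
working towards the trunk. If an edge off the trunk bears a non-leaf letter then the
value is zero by (S1), and $F(\pi,\pi')=0$. Otherwise every $E(B)$ is a marking.
Each part off the trunk then contributes $\langle v_B\rangle_{E(B)}$, and closes one
leg of its neighbour with some $\psi_r$ or $\epsilon_r$.

What remains is a single strand made of maps $\ev$, $\coev$ and one morphism $h$ for
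each part on the trunk. Straightening it by the triangle identities gives a
composite of these $h$ and their (iterated) duals. Duality preserves residues, so
the residue of the strand is the product of the $\res h$. Hence
$\tau_Y(D'D)=\prod_B\langle v_B\rangle_{E(B)}$, and \eqref{eq:F} follows from
Lemma~\ref{le:local}.

Simple diagrams span. By Lemma~\ref{le:local}(I), a partition with a non-zero row or
column in $F$ carries a diagram with all $\langle v_B\rangle_B=1$. So
\eqref{eq:form} has the same rank as $F$.
\end{proof}

\section{Reduction to loop value zero}\label{s:zero}

\subsection{Coloured Temperley--Lieb categories}

\para
Let $\Sigma$ be a set of \emph{symbols} with an involution $x\mapsto\bar x$ (fixed
points are allowed). A \emph{string} is a finite sequence of symbols. For a string
$z$ let $\bar z$ be $z$ reversed, with each symbol barred. Substrings are always
consecutive. A \emph{turn} is an occurrence of a substring $x\bar x$, with
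$x\in\Sigma$. A \emph{zigzag} is a substring $z\bar zz$, with $z$ a non-empty string.

Let $\TL^0(\Sigma)$ be the following diagram category. Its generating objects are
the symbols. A hom-space between strings has a basis of planar matchings in which
propagating lines join equal symbols, and the other lines join some $x$ to $\bar x$.
A closed loop has value $0$.

The coefficient of the identity diagram is a homomorphism $\theta_u:\End(u)\to k$.
Every other diagram factors through a shorter string. So, as in
Theorem~\ref{th:index} (cf.\ \cite[\S2.2]{EL}), the string $u$ has a unique
indecomposable summand $N(u)$ on which $\theta_u\ne0$, and the $N(u)$ list the
indecomposables without repetition. In particular $\TL^0(\Sigma)$ is a factor.

Put $M(w,u)=[w:N(u)]$. This is the rank of the usual Gram matrix. Its rows and
columns are indexed by the \emph{half-diagrams} between $w$ and $u$, those in which
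every point of $u$ propagates. An entry is $1$ if the two half-diagrams compose to
$1_u$ with no loop, and $0$ otherwise. The matrix $M$ is unitriangular with respect
to length. Thus the split Grothendieck ring is the free ring $\Z\langle\Sigma\rangle$, and
\[
[N(w)]=\sum_uM^{-1}(w,u)\,u .
\]
Call a set of strings \emph{closed} if, whenever it contains $w$, it contains all $u$
with $M(w,u)\neq0$. For $w$ in a closed set, $[N(w)]$ may be computed by inverting
the restriction of $M$ to that set.

\para\label{pa:top}
Let $\Sigma$ be the disjoint union of bar-stable sets $\Sigma_c$. Then
$\TL^0(\Sigma)$ is the free product of the $\TL^0(\Sigma_c)$, since both are given by
planar curves modulo isotopy and the loop relation. For a reduced word
$Y=N(u_1)\cdots N(u_m)$ we have
\begin{equation}\label{eq:top}
T(Y)\cong N(u_1\cdots u_m).
\end{equation}
Indeed $\theta_{u_1\cdots u_m}$ agrees with $\tau_Y$ on $\End(Y)$. Both vanish on
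simple diagrams with a singleton, and on the rest both give the product of the residues.

\medskip

The strings in the next Lemma also arise in the problem of inferring a path from a
walk, where zigzags are called Z-shapes; see \cite{NHYS}.

\begin{lem}\label{le:walk}
Suppose $M(w,u)\ne0$. Then:\\
(I) $w$ and $u$ have the same first and last symbols, and each substring of $u$ of
length two occurs in $w$;\\
(II) each symbol of $w$ occurs in $u$ or in $\bar u$;\\
(III) if $u\ne w$ then $w$ contains a zigzag.\\
Moreover $w$ is indecomposable if and only if it contains no zigzag.
\end{lem}
\begin{proof}
Let $u=u_1\cdots u_m$, with $u_j\in\Sigma$. Some pair of half-diagrams stacks to give
$m$ propagating lines and no loop. These lines cut the rectangle into strips
$0,1,\dots,m$. Following the middle line from left to right gives a walk on the
strips from $0$ to $m$. This walk spells $w$: we read $u_j$ on a step $j-1\to j$, and
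$\bar u_j$ on a step $j\to j-1$.

This gives (II), and the claim on first and last symbols. For $0<j<m$, the first
arrival at $j+1$ is by consecutive steps $j-1\to j\to j+1$. This gives (I).

If $u\ne w$ the walk has at least three maximal monotone stretches. The first is at
least as long as the second, and the last is at least as long as its predecessor.
So a shortest inner stretch is no longer than either neighbour, and it is the middle
third of a zigzag. This gives (III).

Finally $z$ is a summand of $z\bar zz$ by the triangle identity. So a string with a
zigzag has a shorter string as a summand.
\end{proof}

\subsection{The reduction theorem}

\para\label{de:code}
Let the factors $\A_c$ be serial. Let $\Sigma_c$ consist of the non-leaf letters of
colour $c$, with the involution $x\mapsto\bar x$, together with new symbols
$\iota_r\ne\bar\iota_r$ for each leaf letter $P_r$ of colour $c$. The \emph{code} of
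a letter $x$ of level $r$ is the string
\[
\varphi(x)=
\begin{cases}
\iota_1\cdots\iota_r\,\bar\iota_r\cdots\bar\iota_1&\text{if }x=P_r,\\
\iota_1\cdots\iota_r\,x\,\bar\iota_r\cdots\bar\iota_1&\text{otherwise.}
\end{cases}
\]
For a reduced word put $\varphi X=\varphi(x_1)\cdots\varphi(x_n)$. This is a string
in $\Sigma=\bigsqcup_c\Sigma_c$, and it determines $X$. Its turns correspond to the
leaf letters of $X$.

\begin{thm}\label{th:main}
Let $\CC$ be a free product of serial factors, and $X$ a reduced word. Then
\[
X\cong\bigoplus_Y T(Y)^{\oplus M(\varphi X,\varphi Y)},
\qquad
[T(X)]=\sum_Y M^{-1}(\varphi X,\varphi Y)\,[Y],
\]
where $Y$ runs over reduced words. The codes of reduced words form a closed set. The
word $X$ is indecomposable if and only if $\varphi X$ contains no zigzag.
\end{thm}
\begin{proof}
We first show that the strings $\varphi(x)$ of colour $c$ form a serial set of
letters of $\TL^0(\Sigma_c)$, with the same duals, levels and leaf letters as in $\A_c$.

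Each has at most one turn, so $\varphi(x)=N(\varphi(x))$ by Lemma~\ref{le:walk}.
Thus they may be taken as letters, and $\overline{\varphi(x)}=\varphi(\bar x)$.
There is exactly one diagram $\psi_r$ from the empty string to $\varphi(P_r)$. There
is none to any other $\varphi(x)$, since its length is odd. This is (S1).

Put $z=\iota_1\cdots\iota_r$. If $r\le\lev x$ then $\varphi(P_r)\varphi(x)$ begins
with $z\bar zz$, and capping $\bar zz$ gives a retraction of $\psi_r\otimes1$.
Conversely if $\psi_r\otimes1$ is split then
$M(\varphi(P_r)\varphi(x),\varphi(x))\neq0$, and Lemma~\ref{le:walk}(II) gives
$r\le\lev x$. The other side is similar. This is (S2).

Now apply Proposition~\ref{pr:F} twice: to $X,Y$ in $\CC$, and to their codes in the
free product of the $\TL^0(\Sigma_c)$. The matrix $F$ is the same in both cases.
With \eqref{eq:top} this gives $[X:T(Y)]=M(\varphi X,\varphi Y)$.

Next we prove closedness. Call a symbol \emph{initial} if it is some $\iota_1$ or a
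letter of level $0$, and \emph{final} if its bar is initial. A non-empty string is a
code exactly when it starts with an initial symbol, ends with a final symbol, and
has only the following substrings of length two:
\begin{itemize}
\item $\iota_r\iota_{r+1}$, $\ \iota_r\bar\iota_r$, $\ \bar\iota_{r+1}\bar\iota_r$,
$\ \iota_rx$ or $x\bar\iota_r$, within one colour and with $\lev x=r$;
\item a final symbol followed by an initial symbol of another colour.
\end{itemize}
So the codes form a closed set by Lemma~\ref{le:walk}(I). The formula for $[T(X)]$
follows by inversion. It also follows that $X$ is indecomposable exactly when
$\varphi X$ is, and Lemma~\ref{le:walk} gives the criterion.
\end{proof}

\section{The recursion at loop value zero}\label{s:rec}

It remains to compute $[N(w)]$. We do this by applying Theorem~\ref{th:main} to
$\TL^0(\Sigma)$ itself, between two changes of alphabet. (Alternately compressing
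runs and pairs is reminiscent of Je\.z's recompression of words \cite{Jez}.)

\para\label{pa:unfold}
\emph{Unfolding.} The Cayley graph of the group
$\langle\Sigma\mid x\bar x=1\rangle$ is a tree. A string $w$ is the same thing as a
walk on this tree from the identity. Let $\tilde w$ be the sequence of unoriented
edges traversed, regarded as a string of self-dual symbols. It determines $w$.

The turns of $w$ and $\tilde w$ are at the same positions, and deleting a turn leaves
the other edges unchanged. By induction on the number of arcs, the half-diagrams on
$w$ and on $\tilde w$ therefore coincide. Hence the strings $\tilde w$ form a closed
set, and $M(\tilde w,\tilde u)=M(w,u)$.

\para
\emph{Fusing.} Fix a string $w$. Call a pair of symbols $xy$ \emph{tight} if neither
$x\bar x$ nor $\bar yy$ occurs in $w$. Note that $xy$ is tight if and only if
$\bar y\bar x$ is. Let $L$ be the set of strings all of whose substrings of length
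two occur in $w$. It is closed, by Lemma~\ref{le:walk}(I).

Cut $u\in L$ between each two neighbours that do not form a tight pair. The sequence
of pieces is a string $u^\flat$ in a new alphabet, whose symbols are the non-empty
strings $z$, with involution $z\mapsto\bar z$.

\begin{lem}\label{le:fuse}
The set $L^\flat$ is closed, and $M(v^\flat,u^\flat)=M(v,u)$ for $u,v\in L$. Hence
$[N(w)]$ is obtained from $[N(w^\flat)]$ by concatenating pieces.
\end{lem}
\begin{proof}
Replacing each line by a cable of parallel lines embeds the Gram matrix for
$(v^\flat,u^\flat)$ in that for $(v,u)$. We show that every non-zero entry is in the
image.

Take such an entry, with its strips as in the proof of Lemma~\ref{le:walk}. Suppose
$u_ju_{j+1}$ is tight. The middle line cannot enter and leave strip $j$ on the same
side. For then $u_j\bar u_j$ or $\bar u_{j+1}u_{j+1}$ would occur in $v$, and so in
$w$. Thus the middle line cuts the strip into quadrilaterals, and lines $j$ and $j+1$
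are parallel in both half-diagrams.

So the lines group into cables, one for each piece of $u$. Within one crossing of a
cable by the middle line, neighbouring symbols of $v$ form tight pairs. Between two
successive crossings the middle line either turns back, or traverses a strip that is
not tight. In both cases the pair read is not tight. So the crossings are exactly
the pieces of $v$, as required.

Finally suppose $M(v^\flat,q)\neq0$, and let $u$ be the concatenation of $q$. Cabling
gives $M(v,u)\ne0$, so $u\in L$. By Lemma~\ref{le:walk}(I) the symbols of $q$, and
its pairs of neighbours, occur in $v^\flat$. Hence $q=u^\flat$.
\end{proof}

\para
Given a string $w$, write $\tilde w=e_1^{k_1}\cdots e_n^{k_n}$ with $k_i\geq1$ and
$e_i\ne e_{i+1}$. Take one copy of $\TL(0)$ for each edge $e$, with generator $e$ and
letters $T^e_j$. The \emph{derived string} of $w$ is
\[
w'=(\varphi X)^\flat,\qquad X=T^{e_1}_{k_1}\cdots T^{e_n}_{k_n},
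\]
where levels and leaf letters are given by Proposition~\ref{pr:TL}, and tightness is
taken with respect to $\varphi X$.

\begin{thm}\label{th:rec}
(I) If $w$ has at most one turn then $[N(w)]=w$.\\
(II) In general $[N(w)]$ is obtained from $[N(w')]$ as follows. Concatenate the
pieces in each monomial; the result is the code of a reduced word. Replace each
letter $T_j^e$ of this word by the polynomial $\ch^0_j(e)$ of \eqref{eq:tilt}.
Read the monomials of the resulting sum as walks from the identity.\\
(III) The sequence $w,w',w'',\dots$ reaches a string with at most one turn.
\end{thm}
\begin{proof}
(I) A zigzag has at least two turns. Now use Lemma~\ref{le:walk}.

(II) By Lemma~\ref{le:fuse}, concatenation gives $[N(\varphi X)]$. By
Theorem~\ref{th:main} the substitution then gives $[T(X)]$. This is $[N(\tilde w)]$
by \eqref{eq:top}. Now use (\ref{pa:unfold}).

(III) Let $t(w)$ be the number of turns. Call a symbol $x$ \emph{active} in $w$ if
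$x\bar x$ or $\bar xx$ occurs, and let $\alpha(w)$ be the number of positions of $w$
bearing active symbols. We show that if $t(w)\ge2$ then $(t,\alpha)$ is
lexicographically smaller for $w'$ than for $w$.

A turn of $w'$ gives a turn of $\varphi X$, and so a leaf letter of $X$. Since $T_1$
is not a leaf letter,
\[
t(w')\le\#\{i:k_i\ge2\}\le\sum_i(k_i-1)=t(w).
\]
Suppose $t(w')=t(w)$. Then every $k_i\le2$. The relevant codes have the form
$\varphi(T^e_1)=\iota_e\,y_e\,\bar\iota_e$ and $\varphi(T^e_2)=\iota_e\bar\iota_e$.
Call $e$ \emph{bent} if $e^2$ occurs in $\tilde w$. Let $\rho$ be the number of $i$
with $e_i$ bent, so that $1\le\rho\le\alpha(w)$.

The string $\varphi X$ is cut just after each $\iota_e$ and just before each
$\bar\iota_e$, for $e$ bent. So its pieces are of four kinds:
\begin{itemize}
\item single symbols $y_e$;
\item $\rho-1$ pieces of the form $\bar\iota_e\cdots\iota_{e'}$;
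\item the first piece, which begins and ends with an unbarred $\iota$;
\item the last piece, which begins and ends with a barred $\iota$.
\end{itemize}
The bar involution preserves the first two kinds and exchanges the last two. No two
pieces $y_e$ are neighbours. The first and last pieces are not neighbours, since
$t(w')\ge2$. So only pieces of the second kind can be active, and
$\alpha(w')\le\rho-1<\alpha(w)$.
\end{proof}

\section{Decomposition matrices}\label{s:dec}

\subsection{Free products of diagram categories}

\para
Let each factor be a Temperley--Lieb category, or (with $k=\C$) one of the categories
in Proposition~\ref{pr:examples}. Then $\CC$ is again a diagram category. A hom-space
between products of generating objects has a basis of partitions whose parts are
monochrome, are allowed in their factor, and do not cross parts of another colour.
Indeed such a partition defines a simple diagram on its finest non-crossing
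coarsening. These diagrams span by (\ref{pa:simple}). They are independent because
separating the colours takes them to distinct basis elements for the product of the
factors.

Add an indeterminate $\hbar$ to each loop parameter, and put $\K=k((\hbar))$. Over
$\K$ the factors are split semisimple (for $\PP^l$ see \cite{AMM}). By
Lemma~\ref{le:single} so is their free product $\CC_\K$, and its simple objects are
its reduced words. Thus $(k[[\hbar]],\K,k)$ is a modular system. Lifting idempotents
to $k[[\hbar]]$ gives a homomorphism $\Lambda$ from the split Grothendieck ring of
$\CC$ to that of $\CC_\K$ (cf.\ \cite[\S3]{CO}).

Let $Z$ be a product of generating objects. The algebra $\End_\CC(Z)$ has one simple
module $L(X)$, of dimension $[Z:T(X)]$, for each $T(X)$ that is a summand of $Z$.
For each simple summand $W$ of $Z$ over $\K$, let the \emph{standard module}
$\Delta(W)$ be the reduction modulo $\hbar$ of a lattice in $\Hom_{\CC_\K}(W,Z)$.

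\begin{thm}\label{th:dec}
The decomposition number $[\Delta(W):L(X)]$ is the coefficient of $[W]$ in
\[
\sum_{Y=y_1\cdots y_m}M^{-1}(\varphi X,\varphi Y)\ \Lambda[y_1]\cdots\Lambda[y_m].
\]
\end{thm}
\begin{proof}
Let $e\in\End(Z)$ be an idempotent with image $T(X)$, and $\hat e$ a lift. Then
\[
[\Delta(W):L(X)]=\dim_ke\Delta(W)=\dim_\K\hat e\Hom(W,Z),
\]
which is the coefficient of $[W]$ in $\Lambda[T(X)]$. Now use Theorem~\ref{th:main}.
\end{proof}

\para
Here $M^{-1}$ is given by Theorem~\ref{th:rec}. The other ingredients are the
decomposition numbers and generic fusion rules of the separate factors. For
Temperley--Lieb factors these are \eqref{eq:tilt} and the Clebsch--Gordan rule
\[
U_iU_j=U_{|i-j|}+U_{|i-j|+2}+\dots+U_{i+j}.
\]
Take factors $\TL(\beta_1),\dots,\TL(\beta_r)$ with generators $s_1,\dots,s_r$, and
let $Z=(s_1\cdots s_r)(s_r\cdots s_1)(s_1\cdots s_r)\cdots$. Then $\End(Z)$ is the
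Fuss--Catalan algebra of \cite{BJ}. So we have its decomposition matrix over any
field and for all parameters, zero included.

\subsection{The planar tonal algebras}

\para
Let $\delta\ne0$. The algebra $\TT^l_n$ is cellular, with cell basis given by cutting
diagrams in half. So we may extend $k$, and assume that $\delta=\beta^2$.

Let $\CC$ be the free product of $\TL(\beta)$ with the category of $\Z/l$-graded
vector spaces. The latter has letters $g,g^2,\dots,g^{l-1}$, all of level $0$.
A hom-space between products of $s$ and $g$ has a basis of Temperley--Lieb diagrams
on the points $s$, subject to one condition: in each region the numbers of upper and
lower $g$'s agree modulo $l$. (These span, since each region is a disc. They are
independent, as one sees by erasing the $g$'s.) The proof of Theorem~\ref{th:dec}
applies unchanged. Over both $k$ and $\K$ the Grothendieck ring is
$\Z\langle s,g\rangle/(g^l-1)$, and $\Lambda$ is the identity.

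For a non-crossing partition $\pi$ with $|\pi|$ parts, let $\hat\pi$ be the boundary
of a regular neighbourhood of its parts. The usual fattening isomorphism
$\pi\mapsto\beta^{|\pi|-n}\hat\pi$ restricts to
\[
\TT^l_n\cong\End_\CC\big((sgs)^n\big).
\]

\para
Let $\gamma_n$ be the set of sequences $a=(a_1,\dots,a_t)$, with $t\ge0$ and
$1\le a_i\le l$, such that $n-\sum a_i$ is a non-negative multiple of $l$. Using
$g^l=1$, write
\[
Z(a)=(sg^{a_1}s)\cdots(sg^{a_t}s)=s^{j_0}g^{b_1}s^{j_1}\cdots g^{b_r}s^{j_r},
\qquad 0<b_i<l,
\]
and put
\[
X(a)=T_{j_0}g^{b_1}T_{j_1}\cdots g^{b_r}T_{j_r},\qquad
U(a)=U_{j_0}g^{b_1}U_{j_1}\cdots g^{b_r}U_{j_r}.
\]
The exponents that arise are as follows. If $r=0$ then $j_0$ is even. If $r>0$ then
$j_0,j_r$ are odd, and the other $j_i$ are even and positive.

For $a\in\gamma_n$ the object $Z(a)$ is a summand of $(sgs)^n$, since $\delta\ne0$.
Each non-identity diagram in $\End(Z(a))$ factors through some $Z(a')$, with
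$a'\in\gamma_n$ shorter than $a$. As in (\ref{pa:top}), the summand of $Z(a)$ detected
by the coefficient of the identity is $T(X(a))$. So the indecomposable summands of
$(sgs)^n$ are the $T(X(a))$, $a\in\gamma_n$, over $k$ and over $\K$.

Write $L(a)$ and $\Delta(a)$ for the corresponding simple and standard modules. One
may take $\Delta(a)$ to be the usual module of half-diagrams whose propagating parts
have sizes $a_1,\dots,a_t$ modulo $l$. Theorem~\ref{th:dec} now reads as follows.

\begin{thm}\label{th:tonal}
Let $k$ be any field, $\delta\ne0$, and $a,b\in\gamma_n$. The decomposition number
$[\Delta(b):L(a)]$ of $\TT^l_n$ is the coefficient of $U(b)$ in
\[
[T(X(a))]=\sum_Y M^{-1}(\varphi X(a),\varphi Y)\,[Y].
\]
Here $[Y]$ is obtained by replacing each $T_j$ by the polynomial \eqref{eq:tilt}, and
$M^{-1}$ is given by Theorem~\ref{th:rec}. \qed
\end{thm}

If $\beta$ is not singular then $\CC$, and so every $\TT^l_n$, is semisimple.

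\begin{thm}\label{th:blocks}
Let $l\ge2$, and let $\beta\neq0$ be singular.\\
(I) For any $a,b\in\gamma_n$, the modules $L(a)$ and $L(b)$ lie in the same block of
$\TT^l_{n+il}$ for all sufficiently large $i$.\\
(II) The decomposition numbers of the algebras $\TT^l_n$ are unbounded.
\end{thm}
\begin{proof}
(I) Each $\Delta(a)$ lies in a single block, since central idempotents lift, and it
has $L(a)$ as a factor. So if $U(a)$ and $U(b)$ both occur in some $[T(X(c))]$ then
$a$ and $b$ are linked for large $i$.

Let $U(a)=U_{j_0}g^{b_1}\cdots U_{j_r}\neq1$, and choose a position $q$. We build a
word $X$ from $X(a)$. At each position other than $q$, replace a leaf letter $T_j$ by
$T_{j+2}$. By \eqref{eq:tilt} this is not a leaf letter, and $\ch_{j+2}$ contains
$U_j$. At position $q$, replace $T_{j_q}$ by
\[
T_{j'}\,g\,P_1\,g^{-1}\,T_{j''}.
\]
Here we take $j',j''>j_q$ with $|j'-j''|\le1$, such that $T_{j'},T_{j''}$ are not leaf
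letters, and with the parities that make $X$ of the form $X(c)$. Then
$j'+j''\equiv j_q$ modulo $2$.

The word $X$ has one leaf letter, so it is indecomposable by Corollary~\ref{co:one}.
Since $[P_1]$ contains $U_0$, the class $[X]$ contains $U(a)$ with $U_{j_q}$ replaced
by $U_{j'}U_{j''}$. This last product contains $U_{j_q}$. It also contains $U_0$ or
$U_1$, according to parity.

If $r\ge2$, choosing $0<q<r$ thus links $a$ to a label with smaller $r$. If $r=1$ we
link $U(a)$ to $U_1g^{b_1}U_1$, where $b_1\equiv n$ modulo $l$. If $r=0$ then $l$
divides $n$, and we link $U(a)$ to $1$. So all of $\gamma_n$ is linked to one label.

(II) Let $j_1<\dots<j_r$ be the smallest positive even integers $j$ for which $T_j$ is
not a leaf letter. Then $j_r=O(r)$. Put $Q=gP_1g^{-1}$ and
\[
X=T_1\,Q\,T_{j_1}\,Q\cdots Q\,T_{j_r}\,Q\,T_1 .
\]
Between any two turns of $\varphi X$ lies a self-dual symbol that occurs only once.
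So there is no zigzag, and $X=T(X)$. Its class contains
$U_1U_{j_1}\cdots U_{j_r}U_1$. At $s=2$ this product has value at least $2^r$. But it
involves only $U_j$ with $j=O(r^2)$, and $U_j(2)=j+1$. So its coefficients are unbounded.
\end{proof}

\subsection{Examples}

\para
Let $l\ge2$ and $\delta=\beta=1$, so that $p_1=3$. In every characteristic $A=T_3$ and
$P=P_1=T_4$ have level $1$, with $[A]=U_3+U_1$ and $[P]=U_4+1$. Consider
\[
X_j=A\,(gPg^{-1}P)^j\,g\,A .
\]
Its code fuses to $\iota\,A\,z(\bar zz)^j\,A\,\bar\iota$, where
$z=\bar\iota\,g\,\iota$. The derived string of this has no turn. So, writing
$\ch^0_{2j+1}=\sum_ic_is^{2i+1}$, we have
\[
[T(X_j)]=\sum_ic_i\,[X_i].
\]
Thus the tilting characters at loop value $0$ appear, although the loop value here is $1$.

For instance $[T(X_1)]=[X_1]-2[X_0]$. We have $X_1=X(a)$ for $a=(l,1,l,l-1,l,1,l)$,
and $U(b)=U_3gU_3$ for $b=(l,1,l)$. The coefficient of $U_3$ in $U_4[A]$ is $2$, so
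\[
[\Delta(b):L(a)]=2+2+1-2=3 .
\]

\para
Let $\CC$ be the free product of two copies of $\PP$ over $\C$, with $\delta=d$ a
positive integer. The generic simple objects $[\lambda]$ of $\PP$ are indexed by
integer partitions. Their fusion coefficients are the reduced Kronecker coefficients
$\bar g(\lambda,\mu,\nu)$ \cite{Deligne}.

Fix non-empty $\lambda,\mu$. For large $d$ there are letters $x_\lambda,x_\mu$ that
lift to $[\lambda],[\mu]$, while $\Lambda[P_1]=1+[(d+1)]$ \cite{CO}. Use primes for
the second colour. By Corollary~\ref{co:one} the word $X=x_\lambda P_1'x_\mu$ is
indecomposable, and
\[
\Lambda[X]=[\lambda][\mu]+[\lambda]\,[(d+1)]'\,[\mu].
\]
Hence $[\Delta(\nu):L(X)]=\bar g(\lambda,\mu,\nu)$. Every Kronecker coefficient is a
reduced Kronecker coefficient \cite{IP}. So every Kronecker coefficient is a complex
decomposition number of a subalgebra of a partition algebra spanned by diagrams.

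\begin{thebibliography}{99}

\bibitem{ABKMP}
C~Ahmed, G~M Benkart, O~H King, P~P Martin and A~E Parker,
\emph{Semisimplicity criterion for 2-tonal partition algebras}, arXiv:2604.02989.

\bibitem{AMM}
C~Ahmed, P~P Martin and V~Mazorchuk,
\emph{Tonal partition algebras: fundamental and geometrical aspects of
representation theory}, arXiv:1912.01898.

\bibitem{BV}
T~Banica and R~Vergnioux, \emph{Fusion rules for quantum reflection groups},
J. Noncommut. Geom. \textbf{3} (2009), 327--359.

\bibitem{BJ}
D~Bisch and V~F~R Jones, \emph{Algebras associated to intermediate subfactors},
Invent. Math. \textbf{128} (1997), 89--157.

\bibitem{CO}
J~Comes and V~Ostrik,
\emph{On blocks of Deligne's category $\underline{\mathrm{Rep}}(S_t)$},
Adv. Math. \textbf{226} (2011), 1331--1377.

\bibitem{Coulembier}
K~Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory},
Selecta Math. \textbf{24} (2018), 4659--4710.

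\bibitem{CD}
A~Cox and M~De Visscher,
\emph{Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra},
J. Algebra \textbf{340} (2011), 151--181.

\bibitem{Deligne}
P~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$,
lorsque $t$ n'est pas un entier naturel}, in Algebraic groups and homogeneous
spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem{Donkin}
S~Donkin, \emph{The $q$-Schur algebra}, LMS Lecture Note Series 253, Cambridge, 1998.

\bibitem{EL}
B~Elias and N~Libedinsky,
\emph{Indecomposable Soergel bimodules for universal Coxeter groups},
Trans. Amer. Math. Soc. \textbf{369} (2017), 3883--3910.

\bibitem{FM}
J~Flake and L~Maassen,
\emph{Semisimplicity and indecomposable objects in interpolating partition
categories}, arXiv:2003.13798.

\bibitem{GJR}
S~K Ghosh, C~Jones and B~M Reddy,
\emph{Annular representations of free product categories}, arXiv:1803.06817.

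\bibitem{Hussein}
A~B Hussein, \emph{On representations of Fuss--Catalan algebras},
J. Algebra \textbf{519} (2019), 398--423.

\bibitem{IP}
C~Ikenmeyer and G~Panova,
\emph{All Kronecker coefficients are reduced Kronecker coefficients},
Forum Math. Pi \textbf{12} (2024).

\bibitem{IMP}
M~Izumi, S~Morrison and D~Penneys,
\emph{Fusion categories between $C\boxtimes D$ and $C*D$}, arXiv:1308.5723.

\bibitem{Jez}
A~Je\.z, \emph{Recompression: a simple and powerful technique for word equations},
J. ACM \textbf{63} (2016).

\bibitem{Martin94}
P~P Martin, \emph{Temperley--Lieb algebras for non-planar statistical mechanics ---
the partition algebra construction}, J. Knot Theory Ramifications \textbf{3} (1994),
51--82.

\bibitem{Martin96}
P~P Martin, \emph{The structure of the partition algebras},
J. Algebra \textbf{183} (1996), 319--358.

\bibitem{Martin15}
P~P Martin, \emph{The decomposition matrices of the Brauer algebra over the complex
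field}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1797--1825.

\bibitem{NHYS}
S~Narisada, D~Hendrian, R~Yoshinaka and A~Shinohara,
\emph{Linear-time online algorithm inferring the shortest path from a walk},
arXiv:1806.09806.

\bibitem{STWZ}
L~Sutton, D~Tubbenhauer, P~Wedrich and J~Zhu,
\emph{$\mathrm{SL}_2$ tilting modules in the mixed case},
Selecta Math. \textbf{29} (2023), arXiv:2105.07724.

\bibitem{Wang}
S~Wang, \emph{Free products of compact quantum groups},
Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem{Yamagami}
S~Yamagami, \emph{Free products of semisimple tensor categories}, arXiv:math/0106214.

\end{thebibliography}

\end{document}
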